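\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\til}{\widetilde}
\newcommand{\To}{\Rightarrow}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{A sampling dichotomy for routing in heavy traffic\\
with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

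\begin{document}
\maketitle

\begin{abstract}
A queue in the Halfin-Whitt regime is served by $n$ servers, each with its
own service time distribution. The router does not know which server has
which distribution, but it may draw samples. Atar and Shwartz showed that,
for exponential servers, sampling a vanishing fraction of the servers is
asymptotically as good as full information, and they raised the same
question for general distributions. We answer it for distributions with
bounded, continuous, positive hazard rates. There are exactly two cases. If
one of the distributions is minimal in an explicit convolution order, then a
fixed priority rule, built from any number of samples growing faster than
$\sqrt n$, is asymptotically optimal. Otherwise, the optimal expected waiting
time is attainable if and only if the number of samples grows faster than
$n$. The same order decides whether fastest-server-first routing is
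asymptotically optimal. When the servers differ only in speed, and the speeds
fill an interval, it is optimal for all horizons if and only if the
stationary residual service time is self-decomposable.

\medskip\noindent{\em Keywords:} Halfin-Whitt regime; routing; general
service times; sample complexity; convolution order

\noindent{\em MSC2020:} Primary: 60K25. Secondary: 60F17, 60K05, 90B22, 93E20.
\end{abstract}

\section{Introduction}

In the regime of Halfin and Whitt \cite{hw}, a queue with $n$ servers is
loaded so that both the number of waiting customers and the number of idle
servers are of order $\sqrt n$. When the servers are not identical, a routing
policy in effect decides which of them are left idle. For exponential
servers the right choice is known. Armony \cite{arm} proved that routing to
the fastest available server (FSF) is asymptotically optimal for finitely
many pools, and Atar \cite{ata} and B\"uke and Qin \cite{bq} found the
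diffusion limits when each server has its own rate. Atar and Shwartz
\cite{as} showed that the rates need hardly be known: one sample from each of
$n^{1/2+\eps}$ servers is asymptotically as good as complete information.

Service times in applications are often far from exponential; in call centers
they are close to lognormal \cite{brown}. It is pointed out in \cite{as} that
the sampling question is natural for general distributions, but that an
asymptotically optimal policy was not available there even under complete
information. Limit theorems for identical servers are due to Reed \cite{reed}
and to Kaspi and Ramanan \cite{kr1,kr2}. Reed and Shaki \cite{rs} treat
several pools under policies designed for fairness. Tezcan \cite{tez} proves
that a static priority policy is asymptotically optimal for a special
hyperexponential family.

We determine exactly when the phenomenon found in \cite{as} occurs. Suppose
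for simplicity that there is a unique slowest distribution, and let $R_\theta$
denote the stationary residual service time of a server of type $\theta$. The
criterion is that, for every $\theta$,
\[
 R_{\rm slowest}\stackrel{d}{=}R_\theta+Y_\theta
 \quad\text{with $Y_\theta\ge0$ independent of $R_\theta$.}
\]
If this holds, then FSF is asymptotically optimal for every time horizon, and
slightly more than $\sqrt n$ samples are enough to match it. If it fails, then
for all long horizons FSF is suboptimal, and so is {\it every} policy that
uses $O(n)$ samples. This remains true although the policy may sample
adaptively, observe all services as they take place, and know the list of
distributions exactly. Any number of samples growing faster than $n$ is then
sufficient. Theorem \ref{th1} gives the dichotomy for each fixed horizon. The
criterion can be quite sensitive. With Erlang-$k$ jobs and server speeds
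filling an interval, it holds for $k\le4$ and fails for $k\ge5$.

The reason for the dichotomy is as follows. Idling a server now removes
future departures at a rate given by its renewal density. For exponential
servers this density is constant, so the slowest server is always the
cheapest to idle. In general, the best choice depends on when congestion is
expected. On the diffusion scale, a forecast of congestion involves the
elapsed service time and the distribution of essentially every server, and it
cannot be computed from partial information. The main task is to show that,
unless the criterion holds, the missing part of the forecast always affects
the optimal decision.

The proofs rest on a martingale representation of this forecast (Lemma
\ref{lem:rep}), which leads to a limiting control problem. The lower bound on
the number of samples combines a necessary condition for optimality (Lemma
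\ref{lem:loc}), a change of measure that exchanges the identities of servers
(Lemma \ref{lem:inv}), and a rigidity property of a deterministic linear
program (Lemma \ref{lem:det}). We borrow the use of ages and their
martingales from \cite{kr1}, the two forms of the convolution equation from
\cite{reed}, the description of idleness by a measure from \cite{bq}, and the
idea of confining idleness to a small group of sampled servers from
\cite{as}.

Section \ref{sec:model} contains the model and the results, and Section
\ref{sec:proofs} the proofs.

\section{Model and main results}\label{sec:model}

Fix a horizon $T>0$. For a function on a bounded interval, $\|x\|$ is the
supremum norm and $\|x\|_1$ the $L^1$ norm. We write
$x^\pm=\max\{\pm x,0\}$ and $x*y(t)=\int_0^tx(t-r)y(r)dr$. The total mass of
a measure $\gamma$ is $|\gamma|$, and spaces of measures carry the weak
topology. Convergence in law is denoted by $\To$. All limit processes are
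continuous, so Skorohod convergence to them is uniform convergence. The
letter $C$ denotes constants that do not depend on $n$.

Service time distributions, or {\it laws}, are indexed by a compact metric
space $\Theta$, distinct indices giving distinct laws. Law $\theta$ has
distribution function $F_\theta=1-\bar F_\theta$, density $f_\theta$, mean
$1/\mu_\theta$ and hazard rate $h_\theta=f_\theta/\bar F_\theta$. We assume
that $(\theta,a)\mapsto h_\theta(a)$ is continuous on $\Theta\times[0,\infty)$
and that
\begin{equation}\label{ass}
 0<h_\theta(a)\le\bar h<\infty\quad\text{for }a>0,\qquad
 \lim_{x\to\infty}\sup_\theta\int_x^\infty\bar F_\theta(a)da=0.
\end{equation}
This allows phase-type and lognormal laws, gamma laws of shape at least one,
and Pareto (Lomax) laws with finite mean. Let $R_\theta$ be a random variable
with the stationary excess density $\mu_\theta\bar F_\theta$.

For the $n$th system, a deterministic list of $n$ points of $\Theta$ is given.
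The laws $\theta_1,\ldots,\theta_n$ of the servers are a uniformly random
permutation of this list. Arrivals form a renewal process $A^n$ with
interarrival times $U_i/\la^n$, where the $U_i$ are positive and i.i.d., with
mean $1$ and variance $\check C^2\in(0,\infty)$. We assume that
\begin{equation}\label{ht}
 n^{-1}\sum_k\delta_{\theta_k}\to m,\qquad
 \beta^n:=n^{-1/2}\Big(\la^n-\sum_k\mu_{\theta_k}\Big)\to\beta\in\R,
\end{equation}
where the probability measure $m$ has support $\Theta$. Put
$\mu=\int\mu_\theta\,dm$.

At time zero the buffer is empty, and every server is busy and in
equilibrium. That is, given $(\theta_k)$, the completions of server $k$,
measured in its own busy time, form a stationary renewal process with law
$\theta_k$. These processes are independent of each other and of $A^n$. Let
$D_k(t)$ be the number of completions of server $k$ by time $t$, let $I_k(t)$
be the indicator that it is idle, and let $a_k(t)$ be the elapsed time, or
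{\it age}, of its current service ($a_k(t)=0$ if it is idle). Thus $a_k(0)$
has density $\mu_{\theta_k}\bar F_{\theta_k}$. The number of customers in the
system and its normalized version are
\[
 X^n=n+A^n-\sum_kD_k,\qquad \wh X^n=n^{-1/2}(X^n-n).
\]
As in \cite{as}, services are not interrupted and all policies are work
conserving. Hence $(X^n-n)^+$ customers wait and $(X^n-n)^-$ servers are idle.

A {\it sampling policy} knows all the data above, including the list, but not
the permutation. At time zero and at arrival times it may draw samples, one
after another, from the laws of servers of its choice. Given $(\theta_k)$,
the samples are independent of each other and of the other primitives. Its
sampling and routing decisions are measurable functions of its {\it record},
which consists of the samples drawn, the past of $A^n$ and of all
$(a_k,D_k,I_k)$, and an independent randomization. The policy has {\it budget}
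$b_n$ if the expected number of samples is at most $b_n$. Services observed
during operation are not charged to the budget. An {\it informed policy} is
defined in the same way, except that $(\theta_k)$ belongs to the record. The
cost of a policy $\Pi^n$ is the normalized total waiting time
\[
 J^n(\Pi^n)=E\int_0^T\wh X^n(t)^+dt,
\]
and $V^n$ is its infimum over informed policies. A sequence $\Pi^n$ is {\it
asymptotically optimal} if $J^n(\Pi^n)-V^n\to0$.

Let $\Phi_\theta(a,t)$ be the expected number of completions in $(0,t]$ of a
server of law $\theta$ that starts at age $a$ and is never idle. Put
\[
 \varphi_\theta=\partial_t\Phi_\theta,\qquad
 u_\theta=\varphi_\theta(0,\cdot),\qquad
 G_\theta(a,t)=1+\Phi_\theta(0,t)-\Phi_\theta(a,t).
\]
Then $u_\theta=f_\theta+f_\theta*u_\theta$ is the renewal density.

\begin{definition}
A law $\theta_*\in\Theta$ is {\it minimal on $[0,T]$} if, for every
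$\theta\in\Theta$,
\begin{equation}\label{psi}
 \psi_\theta:=u_\theta-f_{\theta_*}-f_{\theta_*}*u_\theta\ge0
 \quad\text{on }[0,T].
\end{equation}
\end{definition}

Taking Laplace transforms shows that $\psi_\theta$ is the unique solution of
\begin{equation}\label{conv}
 \bar F_{\theta_*}=\bar F_\theta+\psi_\theta*\bar F_\theta.
\end{equation}
Consequently $\theta_*$ is minimal on every interval if and only if, for every
$\theta$,
\begin{equation}\label{order}
 R_{\theta_*}\stackrel{d}{=}R_\theta+Y_\theta
 \quad\text{for some $Y_\theta\ge0$ independent of $R_\theta$.}
\end{equation}
The law of $Y_\theta$ is then
$(\mu_{\theta_*}/\mu_\theta)(\delta_0+\psi_\theta(t)dt)$. Relation
\eqref{order} is the convolution order \cite{ss}.

We next describe two simple policies. A {\it ranking} is an ordering of the
servers, and routing by it means choosing the idle server of highest rank.
Given $b_n$ with $b_n/\sqrt n\to\infty$, let $\ell$ be the integer part of
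$\min\{(b_n/\sqrt n)^{1/2},\sqrt n\}$, and draw $\ell$ samples from each of the
first $\lfloor\ell\sqrt n\rfloor$ servers. Rank these servers in increasing
order of a score, and put all other servers above them. For policy
$\Pi^n_0(\theta)$, the score is the uniform distance between $F_\theta$ and
the server's empirical distribution function. For policy $\Pi^n_1$, it is
minus the average of the server's samples, each truncated at $\ell^{1/4}$.
Policy $\Pi^n_1$ uses no knowledge of the model.

Finally, let $\varpi(d\theta,da)=\mu_\theta\bar F_\theta(a)\,da\,m(d\theta)$.
Let $Z_s(t)$, $s,t\in[0,T]$, be a Gaussian field, continuous in $t$, with mean
$\beta t$ and
\begin{multline}\label{cov}
 {\rm Cov}(Z_s(t),Z_{s'}(t'))
 =\int(\Phi_\theta(a,t)-\mu_\theta t)(\Phi_\theta(a,t')-\mu_\theta t')\,d\varpi\\
 +\int_0^{s\wedge s'\wedge t\wedge t'}\Big[\mu\check C^2
 +\int G_\theta(a,t-r)G_\theta(a,t'-r)h_\theta(a)\,d\varpi\Big]dr.
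\end{multline}
Write $Z=Z_T$. The process $Z$ is the limit that $\wh X^n$ would have if the
servers never stopped working, and $Z_s$ is its forecast at time $s$. Note
that $Z_s=Z$ on $[0,s]$ and that $s\mapsto Z_s$ has independent increments.

The dichotomy can now be stated.

\begin{theorem}\label{th1}
{\rm(a)} Suppose that $\theta_*$ is minimal on $[0,T]$ and
$b_n/\sqrt n\to\infty$. Then $\Pi^n_0(\theta_*)$ is asymptotically optimal.
In fact, under this policy $\wh X^n\To\xi$, the unique solution of
\begin{equation}\label{xi}
 \xi=Z+u_{\theta_*}*\xi^-,
\end{equation}
while under any sequence of informed policies there are processes
$\Xi^n\To\xi$ with $\wh X^n\ge\Xi^n$ on $[0,T]$.

{\rm(b)} Suppose that no law is minimal on $[0,T]$. Then an asymptotically
optimal sequence of sampling policies with budgets $b_n$ exists if and only
if $b_n/n\to\infty$.
\end{theorem}

The proof of part (b) requires identifying the optimal cost. For a finite
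measure $\gamma$ on $\Theta$ put $u_\gamma=\int u_\theta\,\gamma(d\theta)$. A
{\it control} is a measurable family $\rho=(\rho_t)$ of finite nonnegative
measures on $\Theta$ with $\int|\rho_t|dt<\infty$. It represents the laws of
the idle servers. Set
\[
 \calU\rho(t)=\int_0^tu_{\rho_r}(t-r)dr,\qquad
 \calK\rho(t)=|\rho_t|+\calU\rho(t).
\]
Consider any filtration $(\calF_s)$ such that $Z_s$ is $\calF_s$-measurable and
$(Z_{s'}-Z_s)_{s'\ge s}$ is independent of $\calF_s$. A progressively
measurable control is {\it admissible} if $Z+\calK\rho\ge0$ almost everywhere.
Define
\begin{equation}\label{V}
 V=\inf E\int_0^T(Z+\calK\rho)(t)\,dt,
\end{equation}
the infimum being over all such filtrations and admissible controls.

\begin{theorem}\label{th2}
Whether or not a minimal law exists, $V^n\to V$. If $b_n/n\to\infty$, there are
sampling policies $\Pi^n$ with budgets $b_n$ such that $J^n(\Pi^n)\to V$.
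\end{theorem}

The policies in Theorem \ref{th2} switch between rankings according to an
estimate of the forecast. The next result says when switching is unnecessary.
Here FSF is the informed policy that ranks the servers by $\mu_{\theta_k}$.

\begin{corollary}\label{cor}
Suppose that $\mu_\theta$ has a unique minimizer $\theta_*$. The following are
equivalent.
\begin{enumerate}
\item[\rm(i)] FSF is asymptotically optimal for every $T$.
\item[\rm(ii)] $\Pi^n_1$ is asymptotically optimal for every $T$, whenever
$b_n/\sqrt n\to\infty$.
\item[\rm(iii)] For every $T$, some sequence of sampling policies with budgets
$O(n)$ is asymptotically optimal.
\item[\rm(iv)] Relation \eqref{order} holds for every $\theta\in\Theta$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex1}
If all laws are exponential and $\theta_*$ is the slowest, then
$\psi_\theta(t)=(\mu_\theta-\mu_{\theta_*})e^{-\mu_{\theta_*}t}\ge0$. Thus
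exponential servers always fall under part (a), in agreement with
\cite{arm,as}.
\end{example}

\begin{example}
By \eqref{conv}, a minimal law satisfies $\bar F_{\theta_*}\ge\bar F_\theta$ on
$[0,T]$. Take two pools of lognormal servers with different shape parameters.
The two distribution functions cross, so part (b) applies as soon as $T$
exceeds the crossing point, however different the means are.
\end{example}

\begin{example}\label{ex3}
Let the servers differ only in speed: $F_\theta(x)=F(\theta x)$, where
$\Theta=[\underline\theta,\bar\theta]$ and $0<\underline\theta<\bar\theta$. Let
$R$ have the stationary excess law of $F$. Then (iv) says that
$R\stackrel{d}{=}cR+Y_c$, with $Y_c\ge0$ independent of $R$, for all
$c\in[\underline\theta/\bar\theta,1]$. By iteration this extends to all
$c\in(0,1]$. Hence (iv) holds if and only if $R$ is {\it self-decomposable}.
If $F$ is Erlang-$k$, this is the case exactly for $k\le4$; see the end of
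Section \ref{sec:proofs}. In particular, stochastic ordering of the servers
does not make FSF asymptotically optimal.
\end{example}

\begin{remark}
In part (b), budgets $O(n)$ force $\liminf_n(J^n(\Pi^n)-V^n)>0$, but the proof
does not estimate this gap. In part (a), each sampled server is sampled a
slowly growing number of times, whereas \cite{as} needs one sample per sampled
server in the exponential case.
\end{remark}

\section{Proofs}\label{sec:proofs}

A subscript $k$ on $h,\Phi,\varphi,u,G,\mu$ or $\bar F$ stands for $\theta_k$.
With $f^a_\theta(t)=f_\theta(a+t)/\bar F_\theta(a)$, we have
$\varphi_\theta(a,\cdot)=f^a_\theta+f^a_\theta*u_\theta$ and
$u_\theta=\sum_{j\ge1}f_\theta^{*j}$. Hence $\varphi$ is jointly continuous in
$(\theta,a,t)$. It is an expected hazard rate, so $0\le\varphi\le\bar h$.
Differentiating
$\bar F_\theta(a)\Phi_\theta(a,t)=\int_a^{a+t}f_\theta(x)(1+\Phi_\theta(0,a+t-x))dx$
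gives
\begin{equation}\label{pde}
 \partial_a\Phi_\theta(a,t)=\varphi_\theta(a,t)-h_\theta(a)G_\theta(a,t).
\end{equation}
We shall often restore the constraint in \eqref{V} by adding idleness. For
$x\in L^1$ and any $\theta$, the control $x^-\delta_\theta$ satisfies
\begin{equation}\label{repair}
 x+\calK(x^-\delta_\theta)=x^++u_\theta*x^-\ge0,\qquad
 \|x^++u_\theta*x^-\|_1\le C_1\|x\|_1,
\end{equation}
where $C_1=1+\bar hT$.

Let $\rho^n_t=n^{-1/2}\sum_kI_k(t)\delta_{\theta_k}$. For $s\le t$ define the
forecast
\begin{equation}\label{Zn}
 Z^n_s(t)=\wh X^n(s)+n^{-1/2}\Big[\la^n(t-s)-\sum_k\Phi_k(a_k(s),t-s)\Big]
 -\int_0^su_{\rho^n_r}(t-r)dr,
\end{equation}
and for $s>t$ put $Z^n_s(t)=Z^n_t(t)$. With $Z^n=Z^n_T$ we have
\begin{equation}\label{state}
 \wh X^n=Z^n+\calU\rho^n,\qquad|\rho^n_t|=\wh X^n(t)^-.
\end{equation}
Let $a^0_k$ be the stationary age process of server $k$ in its own busy time.
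Thus $a_k(s)=a_k^0(s-\bar I_k(s))$, where $\bar I_k(s)=\int_0^sI_k(r)dr$.

\begin{lemma}\label{lem:rep}
The following hold under any sequence of informed policies.

{\rm(a)} $E\|Z^n_s\|^2$ and $E\|\wh X^n\|^2$ are bounded uniformly in $n$ and $s$.

{\rm(b)} For each $s$, $n^{-1}\sum_kE(|a_k(s)-a^0_k(s)|\wedge1)\to0$.

{\rm(c)} Every subsequence has a further subsequence along which, for all
$s_1,\ldots,s_d$,
\[
 (\wh X^n,\rho^n_t\,dt,Z^n_{s_1},\ldots,Z^n_{s_d})\To
 (X,\rho_t\,dt,Z_{s_1},\ldots,Z_{s_d}).
\]
Here $X=Z+\calU\rho$ and $|\rho_t|=X(t)^-$ a.e. The control $\rho$ is
admissible, and $J^n(\Pi^n)$ converges to its cost.
\end{lemma}

\begin{proof}
Let $\calF^n_t$ be generated by $(\theta_k)$, all samples that could be drawn,
the record up to time $t$, and the time of the first arrival after $t$. By the
definition of the hazard rate, the processes
\[
 M_k(t)=D_k(t)-\int_0^th_k(a_k(r))(1-I_k(r))dr
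\]
are orthogonal martingales, with the integral as predictable quadratic
variation (cf.\ \cite{kr1}). Consider $D_k(s)+\Phi_k(a_k(s),t-s)$ as a function
of $s$. At a completion it jumps by $G_k(a_k(s-),t-s)$. Its derivative is
$-h_kG_k$ while the server is busy, by \eqref{pde}, and $-u_k(t-s)$ while it is
idle. Therefore, with $\wh A^n(t)=n^{-1/2}(A^n(t)-\la^nt)$,
\begin{multline}\label{mart}
 Z^n_s(t)=\beta^nt+\wh A^n(s\wedge t)
 -n^{-1/2}\sum_k\big[\Phi_k(a_k(0),t)-\mu_kt\big]\\
 -n^{-1/2}\sum_k\int_0^{s\wedge t}G_k(a_k(r-),t-r)dM_k(r).
\end{multline}

The process $\wh A^n$ differs from the martingale
$n^{-1/2}\sum_{i=2}^{A^n(t)+1}(1-U_i)$ by at most
$n^{-1/2}\max_{i\le A^n(T)+1}U_i$. This bound tends to zero in $L^2$, since by
Wald's identity $E\max U_i^2\le x^2+CnE[U_1^2;U_1>x]$ for every $x$. The
martingale is orthogonal to the $M_k$ and has predictable quadratic variation
$\check C^2A^n(t)/n$.

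Put $\wh M^n=n^{-1/2}\sum_kM_k$. Since $G_k(a,0)=1$, Fubini's theorem turns
\eqref{mart} into
\begin{equation}\label{smooth}
 Z^n_s(t)=\beta^nt+\wh A^n(s\wedge t)-\wh M^n(s\wedge t)
 -\int_0^tS^n(s\wedge v,v)dv,
\end{equation}
where
\[
 S^n(s,v)=n^{-1/2}\sum_k\Big[\varphi_k(a_k(0),v)-\mu_k
 +\int_0^s\partial_tG_k(a_k(r-),v-r)dM_k(r)\Big].
\]
Given $(\theta_k)$, the variables $\varphi_k(a_k(0),v)-\mu_k$ are independent,
bounded and, by stationarity, centered. Hence $ES^n(s,v)^2\le C$ and
$E(S^n(s,v)-S^n(s',v))^2\le C|s-s'|$. Part (a) follows from \eqref{smooth},
Doob's inequality, and Gronwall's lemma applied to \eqref{state}.

By (a), $E\sum_k\bar I_k(T)\le C\sqrt n$. We have $|a_k(s)-a_k^0(s)|\le\eta$
unless $\bar I_k(s)>\eta$ or $a_k^0$ has a renewal in $[s-\eta,s]$. The
expected fraction of such servers is at most $C/(\eta\sqrt n)+\bar h\eta$,
which proves (b).

For (c) we use the martingale central limit theorem \cite[Theorem 7.1.4]{ek}.
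It states that square integrable vector martingales starting at zero converge
to a continuous Gaussian martingale if their predictable covariations converge
in probability to a continuous deterministic limit, their largest jumps vanish
in $L^2$, and the largest jumps of the covariations vanish in $L^1$. Apply it
to the arrival martingale, to $\wh M^n$, and to the last term of \eqref{mart}
as a process in $s$, for finitely many values of $t$. By (a), (b) and the law
of large numbers for the $a^0_k$,
\[
 n^{-1}\sum_kg(\theta_k,a_k(r))(1-I_k(r))\to\int g\,d\varpi\quad\text{in }L^1
\]
for bounded continuous $g$. So the covariations converge, and they yield the
second line of \eqref{cov}. For the increments after time $s$, the hypotheses
persist under conditioning on events of $\calF^n_s$ whose probabilities are
bounded away from zero. These increments are therefore asymptotically
independent of $\calF^n_s$. The first sum in \eqref{mart} yields the first line
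of \eqref{cov}, by Lindeberg's theorem.

By \eqref{smooth}, each sequence $Z^n_s$ is tight with continuous limits, and
\[
 \lim_{s'\to s}\limsup_nP(\|Z^n_s-Z^n_{s'}\|>\delta)=0,\qquad\delta>0.
\]
By \eqref{state} and (a), $\wh X^n$ and $\rho^n_tdt$ are tight as well. Choose
a subsequence giving joint convergence for a countable dense set of times
$s_i$. By the last display it gives convergence for all times. The relations
\eqref{state} pass to the limit. Let $\calF_s$ be generated by $Z_r$, $r\le s$,
and the restriction of the limit measure to $[0,s]\times\Theta$, and take
$\rho$ to be its left derivative in time. This filtration has the required
independence property, and $Z+\calK\rho=X^+$. Costs converge by (a).
\end{proof}

Call a sequence of rankings a {\it $\theta$-ranking} if it is determined by
$(\theta_k)$ and the samples, and if, for every $K$ and every neighborhood $O$
of $\theta$,
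\[
 n^{-1/2}\#\{k:{\rm Rank}(k)\le K\sqrt n,\ \theta_k\notin O\}\to0
 \quad\text{in probability.}
\]

\begin{lemma}\label{lem:rank}
The ranking of $\Pi^n_0(\theta)$ is a $\theta$-ranking. If $\mu_\theta$ has a
unique minimizer $\theta_*$, the rankings of $\Pi^n_1$ and of FSF are
$\theta_*$-rankings.
\end{lemma}

\begin{proof}
The score of server $k$ estimates $d(\theta_k)$, where
$d(\theta')=\sup_x|F_{\theta'}(x)-F_\theta(x)|$ for $\Pi^n_0(\theta)$ and
$d(\theta')=-1/\mu_{\theta'}$ for $\Pi^n_1$. In both cases $d$ is continuous,
with the target law as its unique minimizer. For large $n$, an error exceeding
$\delta$ has probability at most $2e^{-c\sqrt\ell}$ with $c=c(\delta)>0$. This
follows from the Dvoretzky--Kiefer--Wolfowitz inequality in the first case, and
from Hoeffding's inequality and \eqref{ass} in the second. The expected number
of such errors is thus $o(\sqrt n)$. Since $m$ has full support, with
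probability tending to one more than $2K\sqrt n$ sampled servers have
$d(\theta_k)\le\min d+\delta$. Then every server of rank at most $K\sqrt n$ has
score at most $\min d+2\delta$. All but $o(\sqrt n)$ of them therefore have
$d(\theta_k)\le\min d+3\delta$, as required. The claim for FSF follows directly
from \eqref{ht}.
\end{proof}

\begin{lemma}\label{lem:ssc}
Fix a $\theta^i$-ranking for each $i=1,\ldots,d$. Suppose that the policy
always routes by one of these, with a number of switches bounded uniformly in
$n$. Let $\vartheta^n(t)$ be the target law of the ranking in force at time
$t$, and $\Gamma(t)$ the set of its servers of rank at most $K\sqrt n$. Then
\begin{equation}\label{ssc1}
 \lim_{K\to\infty}\limsup_n\;
 n^{-1/2}E\int_0^T\sum_{k\notin\Gamma(t)}I_k(t)\,dt=0.
\end{equation}
Moreover, with $\|e^n\|\to0$ in probability,
\begin{equation}\label{ssc2}
 \wh X^n(t)=Z^n(t)+\int_0^tu_{\vartheta^n(r)}(t-r)\wh X^n(r)^-dr+e^n(t).
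\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$. Outside a set of times $t$ of measure $O(\eta)$, a single ranking
is in force on $[t-\eta,t]\subset[0,T]$. Fix $t$ and one of the rankings, let
$\Gamma$ be its set of low ranked servers, and work on the event that it is in
force on $[t-\eta,t]$. No customer is routed to $\Gamma$ while a server outside
$\Gamma$ is idle.

Suppose first that at every time in $[t-\eta,t]$ some server outside $\Gamma$ is
idle. Then a server of $\Gamma$ is idle at $t$ if it is idle at $t-\eta$, or if
the service it has in progress at $t-\eta$ ends by $t$. By \eqref{ass} there is
a constant $R$ such that, with probability tending to one, at least half of
$\Gamma$ has initial age at most $R$. Given $\calF^n_{t-\eta}$, the events just
described are independent. For these servers they have probability at least
\[
 c=\inf_{\theta,\ a\le R+T}\Big(1-\exp\Big(-\int_a^{a+\eta}h_\theta\Big)\Big)>0.
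\]
This case therefore has probability at most $P(\|\wh X^n\|\ge cK/4)+o(1)$.

Otherwise, if some server outside $\Gamma$ is idle at $t$, let $r>t-\eta$ be
the start of the current period during which this is so. All servers idle at
$r-$ belong to $\Gamma$ and are still idle at $t$. Hence
\[
 n^{-1/2}\sum_{k\notin\Gamma}I_k(t)\le|\wh X^n(t)-\wh X^n(r-)|.
\]
By Lemma \ref{lem:rep}, $\wh X^n$ is tight with continuous limits and
$\|\wh X^n\|$ is bounded in $L^2$. Letting $n\to\infty$, $K\to\infty$ and
$\eta\to0$, in this order, gives \eqref{ssc1}. Relation \eqref{ssc2} follows
from \eqref{state}, \eqref{ssc1}, the definition of a $\theta$-ranking and the
continuity of $\theta\mapsto u_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}{\rm(a)}]
By Picard iteration and Gronwall's lemma, $x=z+u_{\theta_*}*x^-$ has a unique
solution, which is a Lipschitz function of $z$ in the supremum norm. By
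\eqref{ssc2}, routing by any $\theta_*$-ranking gives $\wh X^n\To\xi$ and
$J^n\to E\int_0^T\xi^+dt$. This step does not use minimality.

For an arbitrary informed policy, let $\Xi^n=Z^n+u_{\theta_*}*(\Xi^n)^-$, so
that $\Xi^n\To\xi$. Write $f=f_{\theta_*}$. Subtract from this equation, and
from \eqref{state}, its convolution with $f$. The result is
\begin{align*}
 \Xi^n&=Z^n-f*Z^n+f*(\Xi^n)^+,\\
 \wh X^n&=Z^n-f*Z^n+f*(\wh X^n)^+
 +\int_0^\cdot\!\int\psi_\theta(\cdot-r)\rho^n_r(d\theta)dr.
\end{align*}
Since $\psi_\theta\ge0$, we get
$(\Xi^n-\wh X^n)^+\le f*(\Xi^n-\wh X^n)^+$, and Gronwall's lemma gives
$\wh X^n\ge\Xi^n$. By Fatou's lemma, $\liminf V^n\ge E\int_0^T\xi^+dt$.
\end{proof}

A {\it plan} consists of laws $\theta^1,\ldots,\theta^d$, a finite grid
$0=s_0<s_1<\cdots$ in $[0,T]$ ending at $T$, and for each $j$ a probability
vector on $\{1,\ldots,d\}$ that is a continuous function of finitely many
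values $Z_s(t)$ with $s\le s_j$. Split $[s_j,s_{j+1})$ into $d$ consecutive
pieces in these proportions, and set $\vartheta(r)=\theta^i$ on the $i$th
piece. The cost of the plan is $E\int_0^TX^+dt$, where
\begin{equation}\label{plan}
 X(t)=Z(t)+\int_0^tu_{\vartheta(r)}(t-r)X(r)^-dr.
\end{equation}

\begin{lemma}\label{lem:plan}
For every $\eps>0$ there is a plan of cost at most $V+\eps$.
\end{lemma}

\begin{proof}
Step 1: Take a nearly optimal admissible $\rho$. Its cost is finite, so
$E\int|\rho_t|dt<\infty$. By the independence of increments,
$E[\rho_t\mid Z_s,s\le T]=E[\rho_t\mid Z_s,s\le t]$. Replacing $\rho_t$ by this
conditional expectation preserves the constraint and the cost, both being
linear. So we may assume that $\rho$ is adapted to the filtration of $(Z_s)$.
Next move the mass of $\rho_t$ to the nearest points of a fine finite net
$\{\theta^1,\ldots,\theta^d\}$. This changes $\calK\rho$ by an adapted error
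with small expected $L^1$ norm, which we correct by \eqref{repair}. We may thus
assume that $\rho_t=\sum_i\rho^i(t)\delta_{\theta^i}$.

Step 2: We remove unnecessary idleness. Write $u^i,f^i$ for
$u_{\theta^i},f_{\theta^i}$, and put $Y^i=\rho^i+u^i*\rho^i$. Then
$Z+\sum_iY^i\ge0$ and $f^i*Y^i\le Y^i$. The Volterra system
\[
 X=Z+\sum_iu^i*\til\rho^{\,i},\qquad
 \til\rho^{\,i}=\min\Big\{(Y^i-u^i*\til\rho^{\,i})^+,\
 X^--\sum_{j<i}\til\rho^{\,j}\Big\}
\]
expresses $\til\rho$ as a Lipschitz function of its convolutions. It therefore
has a unique solution, which is nonnegative and adapted. Put
$\til Y^i=\til\rho^{\,i}+u^i*\til\rho^{\,i}$, and note that
$u^i*\til\rho^{\,i}=f^i*\til Y^i$. Then
$\til Y^i\le\max\{Y^i,f^i*\til Y^i\}$, so that
$(\til Y^i-Y^i)^+\le f^i*(\til Y^i-Y^i)^+$. Hence $\til Y^i\le Y^i$. Also
$\sum_i(Y^i-u^i*\til\rho^{\,i})\ge-X$, which gives $\sum_i\til\rho^{\,i}=X^-$.
Thus $X^+=Z+\sum_i\til Y^i\le Z+\calK\rho$, and
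\begin{equation}\label{relaxed}
 X=Z+\sum_iu^i*(\pi^iX^-)
\end{equation}
for an adapted process $\pi$ of probability vectors.

Step 3: We finish with the usual chattering approximation. By Gronwall's
lemma, the solution of \eqref{relaxed} satisfies $\|X\|\le C\|Z\|$. It is also
continuous, in the supremum norm, under uniform convergence of $Z$ and weak
$L^2$ convergence of $\pi$. On each cell of a grid, replace $\pi$ by time
sharing in the proportions given by its average over the preceding cell (the
first cell is arbitrary). As the mesh tends to zero, these processes converge
weakly to $\pi$, so their costs converge. Finally, the average used on
$[s_j,s_{j+1})$ is measurable with respect to $(Z_s)_{s\le s_j}$. It is thus a
limit in probability of continuous functions of finitely many of these values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Lemma \ref{lem:rep}(c) gives $\liminf V^n\ge V$. Sampling policies are special
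informed policies. By Lemma \ref{lem:plan} and a diagonal argument, it thus
suffices to attain the cost of a given plan when $b_n/n\to\infty$.

Use half of the budget to construct $\theta^i$-rankings by Lemma
\ref{lem:rank}. With the other half, draw $\lfloor b_n/2n\rfloor$ fresh samples
from every server. Let $\wh\theta_k\in\Theta$ be a measurable choice of a law
nearest to their empirical distribution function. By compactness, this
estimator is consistent uniformly over $\Theta$.

Fix $s\le t$ and put
\[
 e_k(a)=\Phi_{\wh\theta_k}(a,t-s)-\Phi_k(a,t-s),\qquad c_n=Ee_1(a_1(0)).
\]
The constant $c_n$ depends only on the known list of laws. Define
$\til Z^n_s(t)$ by replacing each $\theta_k$ by $\wh\theta_k$ in \eqref{Zn}, and
adding $\sqrt n\,c_n$. This is a function of the record at time $s$. The policy
evaluates the plan with $\til Z^n$ in place of $Z$, and routes by the
$\theta^i$-ranking when the plan selects $\theta^i$. By Lemma \ref{lem:rep},
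\eqref{ssc2} and the continuity noted in Step 3 above, its cost converges to
that of the plan, provided that $Z^n_s(t)-\til Z^n_s(t)\to0$ in probability.
This difference equals
\begin{equation}\label{diff}
 n^{-1/2}\sum_k(e_k(a_k(s))-c_n)
 +n^{-1/2}\sum_k\int_0^s(u_{\wh\theta_k}-u_k)(t-r)I_k(r)dr.
\end{equation}

Let $\eps_k$ be the supremum of $|\varphi_{\wh\theta_k}(a,v)-\varphi_k(a,v)|$
over $a\le a_k(0)+T$ and $v\le T$. Then $\eps_k\le\bar h$. By uniform
consistency and tightness of the initial ages, $E[\eps_k^2\mid\theta_k]\to0$
uniformly. Since $h_\theta(a)=\varphi_\theta(a,0)$, equation \eqref{pde} gives
$|e_k|+|e_k'|\le C\eps_k$ on $[0,a_k(0)+T]$. Given $(\theta_k)$, the rankings
are independent of $(\eps_k)$. The sum of $\eps_k$ over the lowest $K\sqrt n$
servers of each ranking is therefore $o(\sqrt n)$ in mean. With \eqref{ssc1}
this gives
\begin{equation}\label{small}
 n^{-1/2}E\sum_k\eps_k\bar I_k(T)\to0,
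\end{equation}
which disposes of the second sum in \eqref{diff}.

For the first sum, let $g_k(r,a)$ be the mean of the function $e_k$, evaluated
at the age at time $s$ of a server of law $\theta_k$ that has age $a$ at time
$r$ and is never idle. As in the derivation of \eqref{mart},
\begin{multline*}
 e_k(a_k(s))=g_k(0,a_k(0))
 +\int_0^s\big[g_k(r,0)-g_k(r,a_k(r-))\big]dM_k(r)\\
 +\int_0^s\partial_rg_k(r,0)I_k(r)dr.
\end{multline*}
Given $(\theta_k)$, the first terms on the right are independent, with
variances at most $CE[\eps_k^2\mid\theta_k]$. By stationarity, their means add
up to $nc_n$. The second terms are orthogonal, with integrands bounded by
$C\eps_k$. Finally,
$g_k(s-v,0)=(e_k\bar F_k+(e_k\bar F_k)*u_k)(v)$, so that
$|\partial_rg_k(r,0)|\le C\eps_k$, and \eqref{small} applies to the third
terms. Thus \eqref{diff} tends to zero in probability.
\end{proof}

We turn to the lower bound on the number of samples. For $\tau\le T$ and
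$z\in L^1[0,\tau]$, consider the deterministic problem
\[
 W_\tau(z)=\inf\Big\{\int_0^\tau(z+\calK\rho)dt:\
 \rho\text{ a control},\ z+\calK\rho\ge0\text{ a.e.\ on }[0,\tau]\Big\}.
\]
The function $W_\tau$ is nonnegative, subadditive and positively homogeneous,
and it is nondecreasing in $\tau$. By \eqref{repair}, it is $C_1$-Lipschitz on
$L^1$.

Let $(X,\rho)$ be a limit as in Lemma \ref{lem:rep}(c). Call $s\in(0,T)$ {\it
regular} if, almost surely, $|\rho_s|=X(s)^-$ and
$\eps^{-1}\int_s^{s+\eps}\rho_rdr\to\rho_s$ as $\eps\downarrow0$. By the
theorems of Lebesgue and Fubini, almost every $s$ is regular. For such $s$ put
$\tau=T-s$ and
\begin{equation}\label{y}
 y_s(t)=Z_s(s+t)+\int_0^su_{\rho_r}(s+t-r)dr,\qquad t\in[0,\tau].
\end{equation}
This is the forecast of $X(s+t)$ in the absence of further idleness. Let $S_s$
be the support of the law of $(y_s,\rho_s)$, with $y_s$ regarded as an element
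of $C[0,\tau]$.

\begin{lemma}\label{lem:loc}
There is a constant $C_0$ with the following property. Suppose that $\rho$ has
cost $V$, that $s$ is regular, and that $(y,\gamma)\in S_s$ with $\gamma\ne0$.
Then, for every $\alpha>0$ and every probability measure $\nu$ on $\Theta$,
\[
 W_\tau\big(y+\alpha(u_\nu-u_{\gamma/|\gamma|})\big)\ge W_\tau(y)-C_0.
\]
\end{lemma}

\begin{proof}
Put $v=u_\nu-u_{\gamma/|\gamma|}$. For $\delta>0$, the event
\[
 \Omega_0=\big\{\|y_s-y\|<\delta,\quad
 \big\||\rho_s|u_\nu-u_{\rho_s}-|\gamma|v\big\|<\delta\big\}
\]
belongs to $\calF_s$ and has positive probability. We modify the control on
$\Omega_0$ after time $s$. Write $\sigma_t=\rho_{s+t}$ and
$\zeta(t)=Z(s+t)-Z_s(s+t)$. Then $\zeta$ is independent of $\calF_s$, and
\[
 Q:=X(s+\cdot)^+=y_s+\zeta+\calK\sigma.
\]
Let $\bar\sigma_t=|\sigma_t|\nu$ for $t\le\eps$, and $\bar\sigma_t=\sigma_t$ for
$t>\eps$. By regularity of $s$ and dominated convergence,
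\begin{equation}\label{spike}
 \eps^{-1}(\calK\bar\sigma-\calK\sigma)\to|\rho_s|u_\nu-u_{\rho_s}
 \quad\text{in }L^1(P\times dt).
\end{equation}
Choose a deterministic control $\til\sigma$ with
$\til Q:=y+\alpha v+\calK\til\sigma\ge0$ and
$\int\til Q\le W_\tau(y+\alpha v)+1$. With $\kappa=\eps|\gamma|/\alpha<1$,
\[
 y_s+\zeta+\calK\big((1-\kappa)\bar\sigma+\kappa\til\sigma\big)
 =(1-\kappa)Q+\kappa\til Q+e,
\]
where
$e=\kappa(y_s-y+\zeta)+(1-\kappa)(\calK\bar\sigma-\calK\sigma)-\eps|\gamma|v$.
By \eqref{spike},
\[
 \limsup_{\eps\to0}\kappa^{-1}E[\|e\|_1\mid\Omega_0]
 \le E\|\zeta\|_1+T\delta(1+\alpha/|\gamma|).
\]
On $\Omega_0$, replace $\sigma$ by
$(1-\kappa)\bar\sigma+\kappa\til\sigma+e^-\delta_\theta$, for any fixed
$\theta$. By \eqref{repair} the resulting control is admissible. Its cost is at
least $V$, so
\[
 \kappa E\Big[\int Q\,\Big|\,\Omega_0\Big]
 \le\kappa\int\til Q+C_1E[\|e\|_1\mid\Omega_0].
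\]
On $\Omega_0$ we also have
$\int Q\ge W_\tau(y_s+\zeta)\ge W_\tau(y)-C_1(T\delta+\|\zeta\|_1)$. Divide by
$\kappa$, and let $\eps\to0$ and then $\delta\to0$. This gives the claim with
$C_0=1+4C_1T\sup_rE\|Z_r\|$.
\end{proof}

Let $\calH$ be the closed linear span in $C[0,T]$ of the functions
\begin{equation}\label{H}
 \Phi_\theta(a,\cdot)+\Phi_{\theta'}(a',\cdot)
 -\Phi_{\theta'}(a,\cdot)-\Phi_\theta(a',\cdot),
 \qquad\theta,\theta'\in\Theta,\quad a,a'\ge0.
\end{equation}
Such a function is the change in expected departures when two servers, of ages
$a$ and $a'$, exchange their laws. The next lemma says that $O(n)$ samples
leave the forecast undetermined in all these directions.

\begin{lemma}\label{lem:inv}
Suppose that $(X,\rho)$ is a limit under sampling policies with budgets $O(n)$,
and that $s$ is regular. If $(y,\gamma)\in S_s$ and $H\in\calH$, then
$(y+H,\gamma)\in S_s$.
\end{lemma}

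\begin{proof}
Since $S_s$ is closed, it suffices to show that $(y+xH,\gamma)\in S_s$ when
$x\in\R$ and $H$ is the function \eqref{H} with $\theta\ne\theta'$. Define $y^n$
by \eqref{y} with $Z^n_s,\rho^n$ in place of $Z_s,\rho$. By \eqref{Zn},
\begin{equation}\label{yn}
 y^n(t)=\wh X^n(s)+n^{-1/2}\Big[\la^nt-\sum_k\Phi_k(a_k(s),t)\Big].
\end{equation}
Put $\gamma^n_\eps=\eps^{-1}\int_s^{s+\eps}\rho^n_rdr$. Then
$(y^n,\gamma^n_\eps)\To(y_s,\rho_s)$ as $n\to\infty$ and then $\eps\to0$. Fix
$\delta>0$ and a metric $d$ for weak convergence, and let
$q=P(\|y_s-y\|<\delta,\ d(\rho_s,\gamma)<\delta)>0$. For small $\eps$, and then
large $n$,
\begin{equation}\label{q}
 P\big(\|y^n-y\|<\delta,\ d(\gamma^n_\eps,\gamma)<\delta\big)\ge3q/4.
\end{equation}
The constants chosen below depend on neither $n$ nor $\eps$.

Step 1: We find many pairs of servers whose identities are in doubt. Pair server
$2j-1$ with server $2j$. Call the pair {\it suitable} if its two laws, in either
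order, lie in given disjoint neighborhoods of $\theta$ and $\theta'$, and if
$a_{2j-1}(s)$ and $a_{2j}(s)$ lie in given neighborhoods of $a$ and $a'$,
respectively. For a suitable pair, define $H_j$ by \eqref{H}, with
$\theta,\theta',a,a'$ replaced by the nearby laws and ages of the pair. Take the
neighborhoods so small that $|x|\,\|H_j-H\|\le\delta$. By the law of large
numbers and Lemma \ref{lem:rep}(b), the empirical measure of the laws and ages
of the pairs converges in probability to $\varpi\times\varpi$. This measure has
full support. Hence, for some $\eta_0>0$, there are at least $2\eta_0n$ suitable
pairs with probability tending to one.

Call a server {\it exceptional} if it is idle at some time in $[s,s+\eps]$, if
it has more than $B$ samples or more than $B$ completions by time $s+\eps$, if
one of these samples or completed service times lies outside $[1/R,R]$, or if
its age at $s+\eps$ exceeds $R$. (The first service time includes the initial
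age.) The expected number of exceptional servers is at most
\[
 C\sqrt n+n\big(\bar h\eps+C/B+(B+1)o_R(1)\big),
\]
where $o_R(1)\to0$ as $R\to\infty$, by \eqref{ass}. The term $C/B$ is where the
budget is used. Choose $B$ and then $R$ large, and take $\eps$ small. By Markov's
inequality, with probability at least $1-q/4$ there are at least $\eta_0n$
suitable pairs containing no exceptional server. On this event, let $\Gamma$
consist of the first $N=\lfloor\eta n\rfloor$ of them, where
$\eta\in(0,\eta_0]$ satisfies $T^2\bar h^2\eta\le q\delta^2/4$.

Step 2: We compute the posterior distribution. The router's decisions are
functions of its record. So the likelihood of the record at time $s+\eps$, as a
function of $(\theta_k)$, is proportional to $\prod_k\Lambda_k(\theta_k)$, where
\[
 \Lambda_k(\theta)=\mu_\theta\,\bar F_\theta(a_k(s+\eps))\prod_if_\theta(x_{ki})
\]
and the $x_{ki}$ are the samples and completed service times of server $k$.
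Condition on the record and on the unordered pair of laws of every pair of
servers. This determines $\Gamma$ and the $H_j$. The orders within the pairs are
independent and uniform under the prior, so they remain independent under the
posterior. Let $\calG$ be obtained by also revealing the orders of the pairs
outside $\Gamma$.

For $j\in\Gamma$, let $\chi_j$ be the indicator that server $2j-1$ has the law
near $\theta$. For a server that is not exceptional, $\Lambda_k$ is bounded
above and below on $\Theta$ by positive constants, by \eqref{ass} and
compactness. Thus, given $\calG$, the $\chi_j$ are independent, with means
$p_j\in[c,1-c]$ for a constant $c>0$. No server in these pairs is idle during
$[s,s+\eps]$, so $\gamma^n_\eps$ is $\calG$-measurable. By \eqref{yn},
\[
 y^n=\bar y-n^{-1/2}\sum_{j\in\Gamma}(\chi_j-p_j)H_j,
\]
where $\bar y$ is $\calG$-measurable. Since $H_j(0)=0$ and $|H_j'|\le2\bar h$,
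integrating the derivative gives
\begin{equation}\label{var}
 E[\|y^n-\bar y\|^2\mid\calG]\le T^2\bar h^2\eta\le q\delta^2/4.
\end{equation}
Let $\Omega_1\in\calG$ be the event that $\Gamma$ is defined,
$\|\bar y-y\|<2\delta$ and $d(\gamma^n_\eps,\gamma)<\delta$. By \eqref{q}, Step 1
and \eqref{var}, $P(\Omega_1)\ge q/4$.

Step 3: We change the measure. On $\Omega_1$, let $P'$ make the $\chi_j$
independent with means $p_j-x\sqrt n/N$. Under $P'$, the mean of $y^n$ is within
$\delta$ of $\bar y+xH$, and \eqref{var} holds for the deviation from this mean.
Hence $P'(\|y^n-y-xH\|\le4\delta)\ge1/2$. The second moment of the density of
$P'$ with respect to $P(\cdot\mid\calG)$ is at most
\[
 \Big(1+\frac{x^2n}{N^2c(1-c)}\Big)^N\le C_2.
\]
By the Cauchy--Schwarz inequality,
$P(\|y^n-y-xH\|\le4\delta\mid\calG)\ge1/(4C_2)$ on $\Omega_1$. Therefore
\[
 P\big(\|y^n-y-xH\|\le4\delta,\ d(\gamma^n_\eps,\gamma)\le\delta\big)
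 \ge q/(16C_2).
\]
The set involved is closed, so the bound passes to $(y_s,\rho_s)$ as
$n\to\infty$ and $\eps\to0$. Since $\delta$ is arbitrary,
$(y+xH,\gamma)\in S_s$.
\end{proof}

The last lemma shows that a decision can be insensitive to the directions in
$\calH$ only if there is a minimal law.

\begin{lemma}\label{lem:det}
Let $\calT$ be dense in $(0,T)$. Suppose that for each $\tau\in\calT$ there is a
probability measure $\nu_\tau$ on $\Theta$ such that
\begin{equation}\label{opt}
 W_\tau\big(H-c+\alpha(u_\nu-u_{\nu_\tau})\big)\ge W_\tau(H-c)
\end{equation}
for all $H\in\calH$, constants $c\ge0$ and $\alpha>0$, and probability measures
$\nu$. Then some law is minimal on $[0,T]$.
\end{lemma}

\begin{proof}
We may assume that $\Theta$ has at least two points and, by Example \ref{ex1},
that some law is not exponential. We shall use the following fact: if $z$ is
bounded and $W_\tau(z)=0$, then
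\begin{equation}\label{zero}
 z+\calK\rho=0\ \text{ a.e.\ on $[0,\tau]$, for a control with }
 |\rho_t|\le\|z\|.
\end{equation}
Indeed, along a minimizing sequence, $Q^j=z+\calK\rho^j\to0$ in $L^1$ and
$|\rho^j_t|\le Q^j(t)+\|z\|$. Any weak limit of the measures $\rho^j_tdt$ will
do.

Step 1: We extract two properties of $\calH$. Differentiate \eqref{H} in $a$ at
$a=0$, using \eqref{pde}, $G_\theta(0,\cdot)=1$ and $h_\theta(0)=u_\theta(0)$.
This shows that $v-v(0)\in\calH$ for $v=u_\theta-u_{\theta'}$, and hence also
for $v=u_{\nu_\tau}-u_\nu$. If $v(0)\le0$, we may take $H-c=v$ and $\alpha=1$ in
\eqref{opt}. Thus
\begin{equation}\label{P1}
 u_\nu(0)\ge u_{\nu_\tau}(0)\quad\text{implies}\quad
 W_\tau(u_{\nu_\tau}-u_\nu)=0.
\end{equation}

Next, some $H\in\calH$ does not vanish identically on any interval $[0,t_0]$,
$t_0>0$. Otherwise, by Baire's theorem, all of $\calH$ would vanish on one such
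interval. Take $\theta$ not exponential and $\theta'\ne\theta$. For $t\le t_0$,
the difference $\Phi_\theta(a,t)-\Phi_{\theta'}(a,t)$ would not depend on $a$.
Then $G_\theta=G_{\theta'}$ there, and \eqref{pde} gives
\[
 (h_\theta(a)-h_{\theta'}(a))\,G_\theta(a,t)=u_\theta(t)-u_{\theta'}(t).
\]
Setting $t=0$ shows that $h_\theta-h_{\theta'}$ is a constant, necessarily
nonzero. So $G_\theta(a,t)$ does not depend on $a$. Its derivative at $t=0$ is
$h_\theta(0)-h_\theta(a)$, so $h_\theta$ is constant, a contradiction. Fix such
a function $H$.

Step 2: We show that, for all $\tau\in\calT$ and all $\nu$,
\begin{equation}\label{P2}
 \int_0^\tau|u_\nu-u_{\nu_\tau}|\,dt\le(1+2C_1)\,W_\tau(u_\nu-u_{\nu_\tau}).
\end{equation}
Put $v=u_\nu-u_{\nu_\tau}$ and $\lan p,x\ran=\int_0^\tau px\,dt$. By
\eqref{opt}, the derivatives of $W_\tau$ in the direction $v$ at $z_1=H$ and at
$z_2=-H$ are nonnegative. A directional derivative of a continuous convex
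function is attained by a subgradient. Since $W_\tau$ is homogeneous, we obtain
$p_1,p_2\in L^\infty[0,\tau]$ with
\[
 \lan p_i,x\ran\le W_\tau(x)\ \text{ for all }x,\qquad
 \lan p_i,z_i\ran=W_\tau(z_i),\qquad\lan p_i,v\ran\ge0.
\]
As $W_\tau(x)\le\int x$ for $x\ge0$, we have $p_i\le1$. As
$W_\tau(-\calK\rho)=0$ for every control $\rho$,
\[
 0\le\lan p_i,\calK\rho\ran=\int_0^\tau\!\!\int g_{i,\theta}(t)\rho_t(d\theta)dt,
 \qquad g_{i,\theta}(t):=p_i(t)+\int_t^\tau p_i(r)u_\theta(r-t)dr.
\]
Hence, for a.e.\ $t$, $g_{i,\theta}(t)\ge0$ for all $\theta$. The renewal
equation gives
$g_{i,\theta}(t)=p_i(t)+\int_t^\tau g_{i,\theta}(r)f_\theta(r-t)dr$, and so
$g_{i,\theta}\ge p_i^+$.

We claim that $\max\{p_1,p_2\}=1$ a.e. Take minimizing sequences
$Q^j_i=z_i+\calK\rho^j_i\ge0$. Then
\begin{equation}\label{slack}
 0\le\lan1-p_i,Q^j_i\ran\le\int Q^j_i-W_\tau(z_i)\to0.
\end{equation}
With $\rho^j=\rho^j_1+\rho^j_2$ we have $Q^j_1+Q^j_2=\calK\rho^j\ge|H|$. In
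particular, $C_1\int_0^t|\rho^j_r|dr\ge\int_0^t|H|$. Therefore, uniformly in
$j$,
\[
 Q^j_1(t)+Q^j_2(t)\ge\calU\rho^j(t)\ge
 C_1^{-1}\min_{\theta,\ r\in[t/2,t]}u_\theta(r)\int_0^{t/2}|H|>0,\qquad t>0.
\]
Together with \eqref{slack}, this proves the claim.

It follows that $g_{1,\theta}+g_{2,\theta}\ge1$. If now $Q=v+\calK\rho\ge0$,
then
\[
 C_1^{-1}\|\calK\rho\|_1\le\int_0^\tau|\rho_t|dt
 \le\lan p_1+p_2,\calK\rho\ran\le\lan p_1+p_2,Q\ran\le2\int Q.
\]
Since $\|v\|_1\le\int Q+\|\calK\rho\|_1$, we obtain \eqref{P2}.

Step 3: We show that the choices for different horizons agree:
\begin{equation}\label{agree}
 u_{\nu_{\tau'}}=u_{\nu_\tau}\ \text{ on }[0,\tau'],\qquad
 \tau'<\tau,\quad\tau',\tau\in\calT.
\end{equation}
Put $v=u_{\nu_{\tau'}}-u_{\nu_\tau}$ and $\Delta=\tau-\tau'$. Let $w$ be a common
modulus of continuity of the $u_\theta$ on $[0,T]$. If $v(0)\ge0$, then
\eqref{P1} gives $W_{\tau'}(-v)\le W_\tau(-v)=0$, and \eqref{P2} at $\tau'$ gives
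$v=0$ on $[0,\tau']$.

If $v(0)<0$, then \eqref{P1} at $\tau'$ gives $W_{\tau'}(v)=0$. Take $\rho$ as in
\eqref{zero}, and extend it by zero to $(\tau',\tau]$. The continuous function
$x=v+\calU\rho$ equals $-|\rho_t|$ a.e.\ on $[0,\tau']$. Hence $x(\tau')\le0$, and
$-C\le x\le Cw(\Delta)$ on $[\tau',\tau]$. Adding the control $x^-\delta_\theta$
on $(\tau',\tau]$ shows that $W_\tau(v)\le C\Delta(w(\Delta)+\Delta)$. By
\eqref{P2}, in both cases
\[
 \int_0^{\tau'}|u_{\nu_{\tau'}}-u_{\nu_\tau}|\,dt\le C\Delta(w(\Delta)+\Delta).
\]
The right side is $o(\Delta)$, uniformly in $\tau'$ and $\tau$. Summing this
estimate over finer and finer partitions of $[\tau',\tau]$ by points of $\calT$
proves \eqref{agree}.

Step 4: Fix $\tau\in\calT$ and $\theta\in\Theta$, and put
$v=u_{\nu_\tau}-u_\theta$. Suppose that $v(0)>0$. Then $v-f_\theta*v>0$ on
$[0,\tau']$ for some $\tau'\in\calT$ with $\tau'<\tau$. The control
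$\rho=(v-f_\theta*v)\delta_\theta$ has $\calK\rho=v$ there, so
$W_{\tau'}(-v)=0$. By \eqref{agree} and \eqref{P2}, $v=0$ on $[0,\tau']$, a
contradiction.

Thus \eqref{P1} applies to $\nu=\delta_\theta$ for every $\theta$. By
\eqref{zero},
\begin{equation}\label{cone}
 u_\theta-u_{\nu_\tau}=\calK\rho^\theta\ \text{ a.e.\ on }[0,\tau],\qquad
 |\rho^\theta_t|\le\bar h.
\end{equation}
In particular $u_\theta\ge u_{\nu_\tau}$. Averaging over $\nu_\tau$ shows that
$u_{\nu_\tau}=u_{\theta_*}$ on $[0,\tau]$ for any $\theta_*$ in the support of
$\nu_\tau$. Define $\psi_\theta$ by \eqref{psi} for this $\theta_*$, and subtract
from \eqref{cone} its convolution with $f_{\theta_*}$. We get
\[
 \psi_\theta(t)=|\rho^\theta_t|
 +\int_0^t\!\!\int\psi_{\theta'}(t-r)\rho^\theta_r(d\theta')dr\quad\text{a.e.}
\]
The continuous function $e(t)=\sup_\theta\psi_\theta(t)^-$ therefore satisfies
$e(t)\le\bar h\int_0^te$, and so it vanishes. Hence $\theta_*$ is minimal on
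$[0,\tau]$. The sets of laws minimal on $[0,\tau]$ are compact and decrease with
$\tau$. Letting $\tau\uparrow T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}{\rm(b)}]
Sufficiency of $b_n/n\to\infty$ is part of Theorem \ref{th2}. Conversely, suppose
that a sequence of sampling policies is asymptotically optimal and has budgets
$O(n)$, both along a subsequence. Let $(X,\rho)$ be a limit along a further
subsequence. By Theorem \ref{th2}, $\rho$ has cost $V$. We shall verify
\eqref{opt} for $\tau=T-s$ whenever $s$ is regular. Lemma \ref{lem:det} then
produces a minimal law, contrary to the assumption.

For $L>1/s$, let $z^L$ equal $0$ on $[0,s-1/L]$ and $-L$ on $[s,T]$, and be linear
in between. By \eqref{cov}, $Z_s$ is distributed as the sum of a nondegenerate
Brownian motion stopped at $s$ and an independent continuous process. Wiener
measure has full support. So there is a constant $K$, independent of $L$, such
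that the event $\{\|Z_s-z^L\|\le K\}$ has positive probability. On this event
$\int_0^s|Z|\le KT+1$, and Gronwall's lemma gives $\int_0^s|X|\le C$. By
\eqref{y}, $\|y_s+L\|\le C$, with $C$ independent of $L$. Since
$|\rho_s|=y_s(0)^-$, the set $S_s$ contains a point $(y^L,\gamma^L)$ with
\[
 \|y^L+L\|\le C,\qquad|\gamma^L|\ge L-C.
\]
Let $\nu^L=\gamma^L/|\gamma^L|$, and let $\nu_\tau$ be a limit point of $\nu^L$ as
$L\to\infty$.

By Lemma \ref{lem:inv}, $(y^L+LH,\gamma^L)\in S_s$ for every $H\in\calH$. Lemma
\ref{lem:loc} then gives
\[
 W_\tau\big(y^L+LH+L\alpha(u_\nu-u_{\nu^L})\big)\ge W_\tau(y^L+LH)-C_0.
\]
Dividing by $L$ and passing to the limit proves \eqref{opt} for $c=1$.
Homogeneity extends it to $c>0$, and continuity to $c=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lem:rank} and the first paragraph of the proof of Theorem
\ref{th1}(a), the policies FSF, $\Pi^n_1$ and $\Pi^n_0(\theta_*)$ have the same
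limiting cost. Thus (i) and (ii) are equivalent, and (iv) implies both, by
Theorem \ref{th1}(a). Clearly (ii) implies (iii). If (iii) holds, Theorem
\ref{th1}(b) gives a minimal law on every $[0,T]$. By compactness, one law is
minimal for all $T$. By \eqref{conv} it has the largest mean, so it is
$\theta_*$. This is (iv).
\end{proof}

\begin{proof}[Derivation of the claim in Example \ref{ex3}]
A law on $[0,\infty)$ with Laplace transform $\phi$ is self-decomposable if and
only if $-\phi'(z)/\phi(z)=c+\int_0^\infty e^{-zx}g(x)dx$, with $c\ge0$ and $g$
nonnegative and nonincreasing (see \cite[Corollary 15.11]{sato}). For the
stationary excess of an Erlang-$k$ law with phases of rate one,
$\phi(z)=((1+z)^k-1)/(kz(1+z)^k)$. Factoring the numerator gives $c=0$ and
\[
 g(x)=ke^{-x}-\sum_{\omega^k=1,\ \omega\ne1}e^{(\omega-1)x}.
\]
For $k\ge5$, the roots $e^{\pm2\pi i/k}$ have positive real part. Their
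oscillating contribution dominates for large $x$, so $g$ takes negative values.

For $k\le4$, since $g(\infty)=0$, it suffices to check that $g'\le0$. For
$k=1,2,3,4$, the function $e^xg'(x)$ equals, respectively,
\[
 -1,\quad 2e^{-x}-2,\quad e^{-x/2}(3\cos y+\sqrt3\sin y)-3,\quad
 2(e^{-x}+\cos x+\sin x-2),
\]
where $y=\sqrt3x/2$. The third function has derivative $-2\sqrt3e^{-x/2}\sin y$.
Its local maxima are thus at $y\in2\pi{\mathbb Z}$, where it is nonpositive. For
the fourth, Taylor's formula gives $e^{-x}+\cos x+\sin x\le2-x^3/6+x^4/12\le2$ on
$[0,2]$, and for $x\ge2$ the sum is at most $e^{-2}+\sqrt2<2$.
\end{proof}

\end{document}
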